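# The complete traveling wave branch of binary liquid convection without mode truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traveling wave (TW) convection in binary liquids is treated with the full Oberbeck–Boussinesq equations and no slip, impermeable plates. For small Lewis numbers $L$ and negative separation ratios with $L^2\ll|\psi|\le L^{6/7}$, we prove that a connected set of TWs joins the Hopf bifurcation of the conductive state to stationary overturning convection (SOC). Heat flux, frequency, mixing and Rayleigh number follow explicit limiting formulas, uniformly from one end of the branch to the other. The main step is an estimate of the concentration field that holds however the phase velocity and the diffusivity tend to zero relative to each other. The formulas are the exact counterparts, in this regime, of the scaling relations of the Galerkin model of Hollinger, Lücke and Müller. They also decide on which SOC branch the TWs end and give a range in which the TW branch has a turning point.

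## I. INTRODUCTION

A binary liquid with negative Soret coupling that is heated from below starts to convect in the form of traveling waves [1]. Experiments [2] and simulations [3–5] show a characteristic scenario. The TW branch leaves the conductive state backwards, turns at a saddle node, slows down and merges with the SOC branch. Meanwhile the concentration wave changes from a harmonic profile into plateaus separated by thin boundary layers.

Analytical descriptions of this scenario are local, formal or truncated. Amplitude expansions [6] fail once the ratio $\chi$ of flow velocity to phase velocity is about one [4]. Bensimon, Pumir and Shraiman [7] expanded around pure fluid convection for small $\psi$. They solved the concentration equation numerically and analyzed the transition to SOC at large Péclet number. Their work is the closest to ours, and expanding only velocity and temperature is their idea.

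Hollinger, Lücke and Müller (HLM) [8] reproduced the whole scenario with eleven real mode amplitudes; see also [9]. They obtained the scaling relation $r=1+\Omega^2+X^2$ between reduced Rayleigh number, frequency and flow amplitude. Their truncation has no error control, and it contains neither lateral plateaus nor resolved boundary layers.

To our knowledge, it has not been proved that the field equations possess a TW branch joining the two ends. The obstacle is the slow part of the branch. There the channel of open streamlines becomes as thin as the diffusive layers, and the limits of vanishing phase velocity and vanishing diffusivity compete. Information on each limit separately does not determine the branch in between.

This paper controls the double limit and constructs the entire branch. Section II defines the system. Section III reduces it and determines the concentration field. Section IV states the resulting theorem, discusses the bifurcation topology and compares with published numbers.

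## II. SYSTEM

We use the scalings of [8], with plates at $z=\pm1/2$, Prandtl number $\sigma$ and $\psi<0$. All fields, including the pressure, have lateral period $\lambda=2\pi/k$. A TW of phase velocity $v$ and frequency $\omega=kv$ is stationary in the comoving frame. With $\mathbf u=(u,w)$ and $\mathbf U=\mathbf u-v\mathbf e_x$,

$$\sigma^{-1}\mathbf U\cdot\nabla\mathbf u=-\nabla p+\nabla^2\mathbf u+R(T+C)\mathbf e_z,\qquad\nabla\cdot\mathbf u=0,$$
$$\mathbf U\cdot\nabla T=\nabla^2T,\qquad \mathbf U\cdot\nabla C=L\nabla^2(C-\psi T).\tag{2.1}$$

At the plates $\mathbf u=0$, $T=\mp1/2$ and $\partial_z(C-\psi T)=0$. We impose the mirror glide symmetry: under $(x,z)\to(x+\lambda/2,-z)$ the fields $w,T,C$ and the streamfunction change sign. A streamfunction $\Phi$ generates the flow $(-\Phi_z,\Phi_x)$, and $J(\Phi,f)=\Phi_xf_z-\Phi_zf_x$. Brackets denote spatial averages. The order parameters are the Nusselt number $N$, the frequency, and the mixing number $M=\sqrt{12\langle C^2\rangle}/|\psi|$.

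The known substitution [10] $C=|\psi|(S+LT)/(1-L)$ turns the concentration balance into

$$\mathbf U\cdot\nabla S=L\nabla^2S,\qquad \partial_zS=g:=-\partial_zT\ \text{ at the plates}.\tag{2.2}$$

The buoyancy becomes $q^2(T+\tilde\psi S)$, where $q^2=R[1+L|\psi|/(1-L)]$ and $\tilde\psi=|\psi|/(1-L+L|\psi|)$.

We fix $\sigma$ and take $k=\pi$ or the critical value $k=3.117$. Let $R_c=q_c^2$ be the pure fluid threshold and $r=R/R_c$. We use the following classical facts [11]. The threshold is simple up to translation, and all higher harmonics are damped. The critical mode has

$$\varphi_c=k^{-1}F(z)\sin kx,\qquad w_c=F(z)\cos kx .$$

Here $F$ is even, analytic and positive between the plates, with $\max F=1$. Near a plate $F\simeq F_2y^2$ with $F_2>0$, where $y$ is the distance from the nearer plate.

We study the regime

$$\epsilon=|\psi|^{1/2},\qquad \nu=L/\epsilon\to0,\qquad \epsilon\le\nu^{3/4},\tag{2.3}$$

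which is the same as $L^2\ll|\psi|\le L^{6/7}$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $\epsilon$, $\nu$ and $\chi$. Norms without a subscript are $L^2$ norms.

## III. REDUCTION WITHOUT MODE TRUNCATION

### A. Temperature and velocity fields

Let $\Theta=q(T+z)$ and $Y=(\mathbf u,\Theta)$. Modulo pressure gradients, the momentum and heat balances are

$$\mathcal LY=(q-q_c)\mathcal KY+v\mathcal M\partial_xY-\mathcal N(Y,Y)+q^2\tilde\psi S\,\mathbf e_z .\tag{3.1}$$

Here $\mathcal KY=(\Theta\mathbf e_z,w)$, $\mathcal L=-\nabla^2-q_c\mathcal K$, $\mathcal M=\mathrm{diag}(\sigma^{-1},1)$ and $\mathcal N(Y,Y')=\mathcal M(\mathbf u\cdot\nabla)Y'$.

The operator $\mathcal L$ is self-adjoint and nonnegative. Its kernel is spanned by the critical mode $Y_c$ and by $\partial_xY_c$. Let $\Pi$ project onto the solenoidal fields orthogonal to this kernel. Then $\mathcal L^{-1}\Pi$ maps $H^n$ into $H^{n+2}$. We define

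$$D=q_c\langle w_c\Theta_c\rangle,\qquad \tau_0=\frac{\langle Y_c,\mathcal MY_c\rangle}{D},\qquad \kappa=k^2\tau_0,$$
$$\mathcal Q[f]=\frac{\langle\Pi f,\mathcal L^{-1}\Pi f\rangle}{D},\qquad \gamma=\frac{R_c}{D}\,\mathcal Q[\mathcal N(Y_c,Y_c)]>0 .$$

The constant $\tau_0$ is the usual relaxation time, and $r-1\simeq\gamma(N-1)$ for the pure fluid.

We parametrize the branch by an angle $\alpha\in[0,\pi/2]$:

$$A=\epsilon\varrho\cos\alpha,\quad v=\epsilon\varrho\sin\alpha,\quad \chi=A/v=\cot\alpha,\quad q-q_c=(\epsilon^2+L)\rho .$$

Put $Y=A\hat Y$ and $S=z+c\cos\alpha$. Since $z\mathbf e_z$ is a gradient, (3.1) becomes $\mathcal L\hat Y=\epsilon\mathcal F$ with

$$\mathcal F=(\epsilon+\nu)\rho\,\mathcal K\hat Y+\varrho\big[\sin\alpha\,\mathcal M\partial_x\hat Y-\cos\alpha\,\mathcal N(\hat Y,\hat Y)\big]+\frac{q^2\tilde\psi}{\epsilon^2\varrho}\,c\,\mathbf e_z .\tag{3.2}$$

We decompose into parts that are even and odd under the reflection $x\to-x$, with $Y_c$ even:

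$$\hat Y=Y_c+\epsilon Y_e+\sin\alpha\,\hat Y_o,\qquad c=c_e+\sin\alpha\,c_o,\qquad \mathcal F=\mathcal F_e+\sin\alpha\,\mathcal F_o .$$

Both $Y_e$ and $\hat Y_o$ are orthogonal to the kernel. We write $\hat Y_o=\epsilon W/(\sin\alpha+\nu^{5/7})$ and call the data $(\varrho,\rho,Y_e,W)$ *admissible* if

$$K_0^{-1}\le\varrho\le K_0,\qquad \|Y_e\|_{H^3},\ \|W\|_{H^3}\le K_1,\qquad|\rho|\le K_2 .\tag{3.3}$$

For admissible data $\|\hat Y_o\|_{H^3}\lesssim\nu^{1/28}$ and $\|\hat Y-Y_c\|_{H^3}\lesssim\epsilon$. The corresponding streamfunctions are bounded in $H^4\subset C^2$.

Two scalar equations supplement the projection of (3.2) with $\Pi$. The first is the phase balance

$$\langle\partial_xY_c,\mathcal F_o\rangle=0.\tag{3.4}$$

The second is the scalar product of (3.1) with $Y$. Let $\bar g$ be the lateral mean of $g$ and $\Delta S=\langle\partial_zS\rangle$. Multiplying (2.2) by $z$ gives $\langle wS\rangle=L(\Delta S-\bar g)$, and hence

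$$2(q-q_c)\langle\hat w\hat\Theta\rangle=\langle\hat Y-Y_c,\mathcal L(\hat Y-Y_c)\rangle+q^2\tilde\psi L\,\frac{\bar g-\Delta S}{A^2}.\tag{3.5}$$

### B. Concentration field

#### 1. The limiting field

For $0<\chi<\infty$ consider $\Phi=z+\chi\varphi_c$. On the line $x=0$ this function equals $z$. Each level in $(-1/2,1/2)$ therefore contains exactly one streamline through that line, and regular ones are open, i.e., they wind around the periodic cell. All other regular streamlines are closed.

On an open streamline let $dt=dl/|\nabla\Phi|$ and $\Gamma(\Phi)=\oint|\nabla\Phi|\,dl$. Define the glide antisymmetric function $S_\chi$ by

$$\nabla S_\chi=\frac{\lambda\nabla\Phi}{\Gamma(\Phi)}\ \text{ on open streamlines},\qquad \nabla S_\chi=0\ \text{ on closed ones}.\tag{3.6}$$

This is the familiar Prandtl–Batchelor average [12]. We also need

$$G(\chi)=\int_{-1/2}^{1/2}\frac{d\Phi}{\Gamma}\oint\Phi_x^2\,dt\in(0,1),\qquad \Delta S_\chi=\int_{-1/2}^{1/2}\frac{\lambda\,d\Phi}{\Gamma}.\tag{3.7}$$

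Given admissible data, let $S$ be the solution of (2.2) with zero mean. At fixed $\epsilon$ and $\nu$ it depends smoothly on the data and on $\alpha$. It equals $z$ at $\alpha=\pi/2$ and is even at $\alpha=0$. Thus $c_e$ and $c_o$ extend continuously to both end points.

**Proposition.** *In the limit (2.3), uniformly in $\alpha\in[0,\pi/2]$ and in the admissible data:*

1. *$c\to c^{(\alpha)}=(S_\chi-z)/\cos\alpha$ in $H^1$, where $c^{(0)}=-z$ and $c^{(\pi/2)}=\varphi_c$.*
2. *$\langle w_c\partial_xc_o\rangle\to H(\alpha)=G/\cos^2\alpha$, where $H(0)=1$ and $H(\pi/2)=\langle w_c^2\rangle$.*
3. *$\|c_o\|_{H^1}\lesssim\nu^{-7/10}$.*

It suffices to prove this along arbitrary sequences of data with $0<\alpha_n<\pi/2$ and $\alpha_n\to\alpha$. Continuity of the limits on the closed interval then follows as well. In particular, $H$ is bounded away from zero.

#### 2. Waves of finite speed

Let $Z$ be the harmonic function with $\partial_zZ=g$ at the plates and zero mean. Then $\|Z-z\|_{H^1}\lesssim A$. With $\Phi$ now denoting the streamfunction of $\mathbf U$, the weak form of (2.2) is

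$$\int\nabla f\cdot\nabla(S-Z)=L^{-1}\int S\,J(\Phi,f).\tag{3.8}$$

The right side vanishes for $f=S$ and for every $f$ that is constant along streamlines. The use of such first integrals follows [13]. The choice $f=S$ gives $\|\nabla S\|^2=\int\nabla Z\cdot\nabla S$, so $S$ is bounded in $H^1$.

*The case $\alpha<\pi/2$.* The normalized streamfunctions converge in $C^2$ to $\cos\alpha\,\varphi_c+z\sin\alpha$. By (3.8), any weak limit $S$ is constant along the limiting streamlines.

Take a band of regular streamlines. Choose for $f$ a function of $\Phi_n$ on this band, continued by constants on both sides. In the limit, (3.8) gives $\int\nabla f\cdot\nabla S=\lambda(f_{\rm top}-f_{\rm bottom})$. Hence $\Gamma\,dS/d\Phi$ equals $\lambda$ on open bands and zero on closed ones. The critical levels have measure zero, so this is (3.6). For $\alpha=0$ it gives $S=0$.

The limit satisfies $\|\nabla S\|^2=\lambda\Delta S=\lim\int\nabla Z_n\cdot\nabla S_n$, so the convergence is strong. This proves item 1. For $\alpha>0$, item 2 follows from $\langle w_c\partial_xS_\chi\rangle=G/\chi$.

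*The case $\alpha=\pi/2$.* Put $\tilde\Phi=\Phi/v$ and $d=(S-\tilde\Phi)/\cos\alpha_n$. Taking $f=S-\tilde\Phi$ in (3.8) gives

$$\|\nabla d\|^2=\int\nabla d\cdot\nabla\frac{Z-\tilde\Phi}{\cos\alpha_n},\qquad \frac{Z-\tilde\Phi}{\cos\alpha_n}\to-\varphi_c\ \text{ in }H^1 .$$

Thus $d$ is bounded. Its equation shows that any weak limit is independent of $x$, and so is orthogonal to $\varphi_c$. Hence $d\to0$ strongly, which gives items 1 and 2.

Item 3 follows from item 1 whenever $\alpha>0$. It remains to prove items 2 and 3 when $\mu=\tan\alpha_n\to0$.

#### 3. Slow waves: homogenization in the rolls

Divide the flow by $A$ and, up to the end of Sec. III B, write $\nu$ for $L/A$. This changes $\nu$ by a bounded factor. Then

$$J(\Phi,S)=\nu\nabla^2S,\qquad \Phi=\Phi_0+\mu\eta,\qquad g=g_0+\mu g_1 .$$

The function $\Phi_0$ is odd in $x$, with $\|\Phi_0-\varphi_c\|_{C^2}\lesssim\epsilon$. The function $\eta$ is even and constant on each plate, and $\eta\to z$ in $C^2$. Also $g_0$ is even, $|g-1|+|g_0-1|\lesssim\epsilon$, and $g_1$ is bounded.

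We fix a small $\beta>0$ and a large $K$, and set

$$s=\sin kx,\quad m=\mu+\epsilon,\quad h=\nu^{1/3},\quad \delta=K(m+\nu^{1/2-\beta}),\quad \mathcal D=\{|\Phi|<\delta\}.$$

The layer $\mathcal D$ has area $O(\delta^{1/2})$, and $h$ is the known thickness of a diffusive layer at a no slip wall [14]. Let $\mathcal A_\pm=\pm J(\Phi,\cdot)-\nu\nabla^2$. The notation $a\preceq b$ means $a\lesssim\nu^{-n\beta}b$ with an absolute constant $n$. The symbol $O(\nu^\infty)$ means smaller than every power of $\nu$.

**Lemma 1.** *Let $\|f\|_{H^1}\lesssim\nu^{-1}$, and let $\mathcal A_+f=O(\nu^\infty)$ uniformly on $\{\Phi>\delta/2\}$. Then on $\{\Phi\ge\delta\}$ both $\nabla f$ and the oscillation of $f$ are $O(\nu^\infty)$. The same holds with $\delta/4$ in place of $\delta$.*

*Proof.* We use a weighted form of the streamline oscillation estimate of [15]. After subtracting the solution of a Dirichlet problem we may assume $\mathcal A_+f=0$.

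The levels between $\delta/2$ and $\delta$ are single closed curves. Let $\mathbf U$ be the rescaled flow. On these curves $|\mathbf U|\asymp y(|s|+y)$ and $y^2\gtrsim\delta$, and

$$|\mathbf U\cdot\nabla y|\lesssim y^2,\quad|\nabla\mathbf U|\lesssim|\mathbf U|/y,\quad|(\mathbf U\cdot\nabla)\mathbf U|\lesssim y|\mathbf U|,\quad\oint y\,dt\lesssim|\ln\nu| .$$

Put $X=\mathbf U\cdot\nabla f$. Split $\nabla f$ into its components along and across $\mathbf U$, and use that $\nabla\mathbf U$ has zero trace. This gives

$$|\nabla f\cdot(\nabla\mathbf U)\nabla f|\lesssim y|\nabla f|^2+|X||\nabla f|/y .$$

Let $b=\nu^{(1-\beta)/2}$. Let $j(\Phi)$ be a cutoff supported in $(e,e+3b)$ and equal to one on the middle third. Multiply $X=\nu\nabla^2f$ by $j^2X/y$ and integrate by parts:

$$\int\frac{j^2X^2}{y}\lesssim\nu\int j^2|\nabla f|^2+\nu\int\Big(\frac{j^2}{y^2}+\frac jb\Big)|X||\nabla f| .$$

Since $y^3\gg\nu$ and $b^2\ge\nu$, Young's inequality bounds the left side by a multiple of $\nu I(e)$, where $I(e)=\int_{\Phi>e}|\nabla f|^2$.

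No net flux crosses a closed streamline. Therefore $I(e')=\oint(f-{\rm const})\,\partial_nf\,dl$ on the level $e'$, and

$$I(e')\le\oint|X|\,dt\oint|\nabla f|\,dl\lesssim|\ln\nu|^{1/2}\Big(\oint\frac{X^2}{y}dt\Big)^{1/2}\Big(\oint|\nabla f|^2dt\Big)^{1/2}.$$

Averaging $e'$ over the middle third gives $I(e+3b)\lesssim\nu^{\beta/2}|\ln\nu|^{1/2}I(e)$. This step can be repeated any fixed number of times, because $\delta/b\to\infty$. Hence $I(3\delta/4)=O(\nu^\infty)$. Interior elliptic estimates on discs of radius $\nu$ give the pointwise statement. ∎

#### 4. Slow waves: the boundary layers

**Lemma 2.** *Let $m\lesssim\nu^{1/2-\beta}$, and let $f$ vanish on $|\Phi|=\delta$.*

*(a) If $|\mathcal A_\pm f|\le y+h$ in $\mathcal D$ and $|\partial_nf|\le1/h$ at the plates, then $|f|\preceq1+m/h^2$.*

*(b) If $|\mathcal A_\pm f|\le h|s|$ in $\mathcal D$ and $\partial_nf=0$ at the plates, then $|f|\preceq1$.*

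*Proof.* We construct supersolutions and apply the maximum principle. By symmetry it suffices to describe them for $\mathcal A=\mathcal A_+$ at the lower plate. For $y$ below a small constant $y_*$, the flow is

$$\big(-sF'/k+O(m),\ F\cos kx+O(my)\big),\qquad F\asymp y^2,\quad F'\asymp y .$$

Let $x_c=K_3(h+m/h)$ and $d=(s^2+x_c^2)^{1/2}$, so that $m/d+\nu/d^2\le2h/K_3$. Choose a smooth profile $e(t)$ that equals ${\rm const}-t^2$ on $[0,1]$ and vanishes for $t\ge2$. For $a\in\{0,1\}$ define $B_1(x)$, $B_2$ and $B_3$ by

$$B_1'=-s\,d^{a-2},\qquad B_2=d^a\,e(y/h),\qquad B_3=\cos kx\,\ln(1+y^2/h^2).$$

All three are $O(|\ln\nu|)$ and have zero normal derivative at the plate. Differentiation gives, with positive constants $c_1,C_1$ independent of $K_3$,

$$\mathcal AB_1\ge d^a\big[c_1ys^2/d^2-C_1h/K_3\big],$$
$$\mathcal AB_2\ge d^a\big[2h\mathbf 1_{y\le h}-C_1y\mathbf 1_{y\le2h}-C_1h/K_3\big],$$
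$$\mathcal AB_3\ge c_1y-C_1h .$$

Choose $\vartheta$ small and then $K_3$ large. The function $B=B_1+\vartheta B_2$ satisfies $\mathcal AB\gtrsim d^a(y+h)$ for $|s|\ge x_c$. Elsewhere $\mathcal AB\ge-O(hd^a)$.

For $a=0$ we add a small multiple of $B_3$. Then $\mathcal AB\gtrsim y+h$, apart from an error $O(h)$ on a corner set $\mathcal E=\{|s|<x_c,\ y\lesssim h\}$.

Next cut $B$ off at $y\asymp y_*$ and add its counterpart at the upper plate. The cutoff errors are $O(|\ln\nu|)$, and they lie in a part of $\mathcal D$ where $|\nabla\Phi|\gtrsim1$. They are removed by a multiple of $|\ln\nu|B_4$, where

$$B_4=(\delta^2-\Phi^2)/\nu\preceq1,\qquad \mathcal AB_4=2|\nabla\Phi|^2+O(\delta).$$

At the plates $|\partial_nB_4|\preceq1$. We restore a nonnegative normal derivative with a multiple of $B_5=he^{-y/h}$, for which $\partial_nB_5=1$ and $|\mathcal AB_5|\lesssim h^2$. The errors introduced by these two steps are $\preceq\delta\ll h$. Adding a constant makes the function nonnegative.

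For (a), add the solution of $\mathcal Af_{\mathcal E}=h\mathbf 1_{\mathcal E}$ with homogeneous boundary conditions, times a constant. Stampacchia's truncation estimate gives

$$\|f_{\mathcal E}\|_\infty\lesssim_p\nu^{-1}\|h\mathbf 1_{\mathcal E}\|_{L^p}\qquad\text{for every }p>1 .$$

This bound does not depend on an incompressible drift [16], since the drift drops out on testing with $(f_{\mathcal E}-t)_+$. The Sobolev constant is uniform because these test functions extend by zero into the rolls. Thus $f_{\mathcal E}\preceq x_c/h\asymp1+m/h^2$. Adding a small multiple of $B_5/h$ completes the supersolution for (a).

For (b) take $a=1$. All remaining errors are $\preceq\delta$, since $hx_c\lesssim\delta$. They are removed by the supersolution of (a) times a factor $\preceq\delta/h$. The size of this addition is $\preceq(\delta/h)(\delta/h^2)=\delta^2/\nu\preceq1$. ∎

Our aim in the next two subsections is the estimate

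$$\int|s|\,\big|S_1-P\,{\rm sgn}\,s\big|\le o(1)\,(1+|P|)\tag{3.9}$$

for some number $P$. Here $\mu S_1$ differs from $S$ by a function that is even in $x$.

The value of $P$ then follows from an identity. Taking $f=\Phi$ in (3.8) gives

$$\int\nabla\Phi\cdot\nabla S=\lambda\bar g\,(\Phi_{\rm top}-\Phi_{\rm bottom}).$$

The contribution of $\mu\eta$ to the left side is $o(\mu)$, because $\|\nabla S\|\to0$. The contribution of $\Phi_0-\varphi_c$ involves only the odd part of $S$. It is $O(\epsilon\mu\|c_o\|_{H^1})=o(\mu)$ by item 3, which we verify below before using it. Therefore

$$-\int S_1\nabla^2\varphi_c=\lambda+o(1).\tag{3.10}$$

Both $|\nabla^2\varphi_c|$ and $|\varphi_c|$ are $\lesssim|s|$, and $-\int{\rm sgn}\,s\,\nabla^2\varphi_c=4\langle F\rangle$. So (3.9) and (3.10) imply

$$P\to\frac{\lambda}{4\langle F\rangle},\qquad \frac{\langle w_c\partial_xS\rangle}{\mu}=k^2\langle\varphi_cS_1\rangle\to\frac{k^2\lambda\langle|\varphi_c|\rangle}{4\langle F\rangle}=1.\tag{3.11}$$

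This is item 2 at $\alpha=0$.

#### 5. Waves with $\mu\le\nu^{1/2-\beta}$

Let $S_0$ be the solution for the flow $\Phi_0$ and the boundary gradient $g_0$. It is even in $x$ and glide antisymmetric. By Lemma 1, $S_0$ and $\nabla S_0$ are therefore $O(\nu^\infty)$ where $|\Phi_0|\ge\delta/4$.

For this flow, Lemma 2(a) applies with $\epsilon\le h^2$ in place of $m$. Used directly, it bounds $S_0$. Used for the adjoint problem with source $(y+h)\,{\rm sgn}\,S_0$, it bounds the weighted mass. Together with the energy identity we obtain

$$|S_0|\preceq h,\qquad \int(y+h)|S_0|\preceq\nu,\qquad\|\nabla S_0\|^2\preceq h .$$

Testing with ${\rm sgn}\,S_0\,\ln(1+|S_0|/\nu)$, as in [17], gives $\int|\nabla S_0|^2/(|S_0|+\nu)\lesssim|\ln\nu|$.

Put $x_0=\nu^{1/7}$ and $y_0=h\nu^{1/14}$. Splitting at $y=hx_0^{-1/2}$ shows that $\int_{|s|\le2x_0}|S_0|\preceq h^2x_0^{1/2}$. The Cauchy–Schwarz inequality now yields

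$$\int|\nabla S_0|\preceq h,\qquad \int_{\{|s|\le2x_0\}\cup\{y\le2y_0\}}|\nabla S_0|\preceq h\nu^{1/28}.\tag{3.12}$$

The quotient $S_1=(S-S_0)/\mu$ solves

$$\mathcal A_+S_1=-J(\eta,S_0),\qquad \partial_zS_1=g_1\ \text{ at the plates}.$$

Its energy identity gives $\|\nabla S_1\|\lesssim1+\|S_0\|_\infty/\nu\preceq\nu^{-2/3}$. This proves item 3 in the present range.

By Lemma 1 and the glide symmetry, $S_1=\pm P+O(\nu^\infty)$ on $\pm\Phi\ge\delta$ for some $P$. In $\mathcal D$ we split $S_1$ into three parts.

- The part due to the values on $|\Phi|=\delta$ is bounded by $|P|+o(1)$, and $\mathcal D$ has vanishing area.
- The part due to $g_1$ is $\preceq h+m/h\to0$ by Lemma 2(a).
- The part due to the source, called $S_1'$, is estimated by duality as follows.

Let $\mathcal A_-\Xi=\nu|s|\,{\rm sgn}\,S_1'$ in $\mathcal D$, with homogeneous boundary conditions. Then

$$\int_{\mathcal D}|s||S_1'|=-\nu^{-1}\int_{\mathcal D}\Xi\,J(\eta,S_0).\tag{3.13}$$

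Lemma 2(b) gives $|\Xi|\preceq h^2$. The energy identity for $\Xi$ then gives $\|\nabla\Xi\|^2\preceq h^2\nu^{1/4}$.

Take a cutoff $\zeta$ that vanishes for $|s|\le x_0$ or $y\le y_0$. It equals one where both $|s|\ge2x_0$ and $y\ge2y_0$. By (3.12), the part $1-\zeta$ contributes $\preceq\nu^{1/28}$ to (3.13).

On the support of $\zeta$ in $\mathcal D$ we have $y^2\lesssim\delta/x_0$ and $|\Phi_{0z}|\asymp|s|y$. There the equation for $S_0$ lets us eliminate its lateral derivative:

$$J(\eta,S_0)=a_1\nu\nabla^2S_0+a_2\partial_zS_0,\qquad a_1=\eta_z/\Phi_{0z},\quad a_2=\eta_x-a_1\Phi_{0x}.$$

The coefficients satisfy

$$|a_2|\lesssim y/|s|\preceq\nu^{1/28},\qquad|a_1|\lesssim\frac1{x_0y_0},\qquad|\nabla(\zeta a_1)|\lesssim\frac1{x_0y_0^2}.$$

The $a_2$ term contributes $\preceq\nu^{1/28}$ to (3.13). After one integration by parts, the $a_1$ term contributes at most a constant times

$$\frac{\|\nabla\Xi\|\,\|\nabla S_0\|}{x_0y_0}+\frac{\|\Xi\|_\infty\int|\nabla S_0|}{x_0y_0^2}\preceq\nu^{13/168}+\nu^{1/21}.$$

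For small $\beta$, (3.13) tends to zero. This proves (3.9).

#### 6. Waves with $\nu^{1/2-\beta}\le\mu\ll1$

Now $\delta\asymp\mu$, and we take $S_1=S/\mu$. Item 3 follows from $E:=\|\nabla S\|\lesssim1$. Lemma 1 gives $S=\pm\mu P+O(\nu^\infty)$ on $\pm\Phi\ge\delta$.

A vertical line with $|s|\gg\delta$ meets $\mathcal D$ only within a distance $O(\sqrt{\delta/|s|})$ of the plates. Integrating $S_z$ along these lines gives

$$\int|s|\,|S-\mu P\,{\rm sgn}\,s|\lesssim\delta^{3/4}E+\delta^2\mu|P|+O(\nu^\infty).\tag{3.14}$$

The remaining strip $|s|\lesssim\delta$ is included in this bound, because $\|S\|\lesssim E$. With (3.10) we get $\mu|P|\lesssim\mu+\delta^{3/4}E$. To prove (3.9), it thus suffices to show that $E=o(\delta^{1/4})$.

By the energy identity and the glide symmetry,

$$E^2=-2\int S(x,-1/2)\,dx+O(\epsilon E).$$

Fix a small $\vartheta$. The same vertical integration, together with the trace inequality on $|s|\lesssim\delta$, shows that $|s|\le2\vartheta$ contributes

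$$O\big(\mu|P|+(\vartheta\delta)^{1/4}E+\delta^{1/2}E\big).$$

For the rest of the half period $s>0$ we use the test function

$$f=j(\Phi-\Phi_{\rm bottom})\,b(x)\,\zeta(z).$$

The bump $j\ge0$ has unit integral and support in $[\vartheta^2\delta,2\vartheta^2\delta]$. The cutoff $\zeta$ falls from one at $z=-1/4$ to zero at $z=0$. The function $b$ decreases to zero across this half period, with $-b'=1$ for $s\ge2\vartheta$, $0\le-b'\le1$, and $b'=0$ for $|s|\le\vartheta$. Its continuation to $s<-\vartheta$ is irrelevant, since $j\zeta=0$ there. The equation for $S$ gives

$$\int S\,j\,(-b'\zeta\,\Phi_z+b\,\zeta'\,\Phi_x)=\nu\int\nabla f\cdot\nabla S.\tag{3.15}$$

On the support of $b'$, $j\Phi_z\,dz$ is a probability measure on $y\lesssim(\vartheta\delta)^{1/2}$. The first term is therefore $\int(-b')S(x,-1/2)\,dx+O((\vartheta\delta)^{1/4}E)$.

On the support of $b\zeta'$, $j\Phi_x\,dx$ is a probability measure within $O(\delta)$ of a homogenized roll. The second term is therefore $O(\mu|P|+\delta^{1/2}E)$.

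Since $\int_{\mathcal D}|\nabla\Phi|^2\lesssim\delta$, we have $\|\nabla f\|\lesssim_\vartheta\delta^{-3/2}$. As $\nu\le\delta^2$, the right side of (3.15) is $O_\vartheta(\delta^{1/2}E)$.

The half period $s<0$ is treated in the same way. Altogether

$$E^2\lesssim\mu+(\vartheta\delta)^{1/4}E+O_\vartheta(\delta^{1/2})E .$$

Since $\vartheta$ is arbitrary, $E=o(\delta^{1/4})$. This proves (3.9) and completes the proof of the Proposition. ∎

### C. Closing the equations

For each $\alpha$ we define a map of the admissible data by

$$Y_e'=\mathcal L^{-1}\Pi\mathcal F_e,\qquad W'=(\sin\alpha+\nu^{5/7})\,\mathcal L^{-1}\Pi\mathcal F_o,$$
$$\varrho'^2=\varrho^2-\frac{\varrho\,\langle\partial_xY_c,\mathcal F_o\rangle}{\kappa D}.$$

The new value $\rho'$ is obtained by solving (3.5) for the factor $q-q_c$ on its left side.

A fixed point solves (3.1). Indeed, its residual is annihilated by $\Pi$. It is orthogonal to $\partial_xY_c$ by (3.4), and to $\hat Y$ by (3.5).

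From (3.2),

$$\mathcal F_o=\varrho\mathcal M\partial_xY_c+\frac{q^2\tilde\psi}{\epsilon^2\varrho}\,c_o\mathbf e_z+o(1)\quad\text{in }H^1 .$$

Item 2 of the Proposition therefore gives

$$\varrho'^2\to\frac{R_cH(\alpha)}{\kappa D}.\tag{3.16}$$

This limit is positive and independent of the input, which fixes $K_0$.

Items 1 and 3 bound $Y_e'$ and $W'$ by a constant depending only on $K_0$, up to $o(1)$. Here we use $\sin\alpha\,\|c_o\|_{H^1}\le\|c\|_{H^1}$ and $5/7>7/10$. This fixes $K_1$.

Finally, the energy identity for $S$ gives $\bar g-\Delta S=\langle\nabla(S-z)\cdot\nabla(S-Z)\rangle$. Hence

$$\frac{\bar g-\Delta S}{\cos^2\alpha}\to\langle|\nabla c^{(\alpha)}|^2\rangle=\frac{1-\Delta S_\chi}{\cos^2\alpha},\tag{3.17}$$

so $\rho'$ is bounded in terms of $K_0$ and $K_1$. This fixes $K_2$.

For small $\nu$ the map thus sends the closed convex set (3.3) into itself. It is jointly continuous in $\alpha$ and the data. It is also compact, because at fixed $\epsilon$ and $\nu$ its image is bounded in $H^4$.

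We now use the Leray–Schauder–Browder continuation theorem [18]. It states that a compact continuous family of self-maps of a closed convex set, parametrized by a closed interval, has a compact connected set of fixed points that projects onto the whole interval.

## IV. RESULTS

### A. Stationary convection

Put $\alpha=0$, prescribe $\varrho$, and omit the phase balance. The same map, restricted to even fields, gives SOC states for every $N-1\asymp|\psi|$. Since $N-1\simeq A^2D/R_c$, Eqs. (3.5) and (3.17) yield

$$r_{\rm SOC}-1\simeq\gamma(N-1)+\frac{L|\psi|}{N-1}.\tag{4.1}$$

For fixed $|\psi|/L$ the saddle node of this curve lies at

$$N-1=\sqrt{L|\psi|/\gamma},\qquad r^s_{\rm SOC}-1=2\sqrt{\gamma L|\psi|}.\tag{4.2}$$

### B. Traveling wave convection

#### 1. Bifurcation and scaling properties

**Theorem.** *Let $\psi<0$ and $|\psi|\le L^{6/7}$, and let $L$ and $L^2/|\psi|$ be sufficiently small. Then the field equations (2.1) have a compact connected set of solutions on which $\chi$ takes every value in $[0,\infty]$. Its members with $0<\chi<\infty$ are TWs. Those with $\chi=0$ are Hopf points of the conductive state, and those with $\chi=\infty$ are SOC states.*

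*In the limit (2.3) the following relations hold uniformly on this set:*

$$N-1=\frac{|\psi|}{\kappa}\,G(\chi)\,[1+o(1)],\tag{4.3}$$

$$\frac{\omega^2}{\omega_H^2}=\frac{G(\chi)}{\chi^2\langle w_c^2\rangle}\,[1+o(1)],\qquad\omega_H^2=\frac{|\psi|R_c\langle w_c^2\rangle}{\tau_0D},\tag{4.4}$$

$$M^2=12\langle S_\chi^2\rangle+o(1),\tag{4.5}$$

$$r-1=\mathcal Q\Big[v\mathcal M\partial_xY_c-A\,\mathcal N(Y_c,Y_c)+\frac{R_c|\psi|}{A}S_\chi\mathbf e_z\Big]+\kappa L\,\frac{1-\Delta S_\chi}{G(\chi)}+o(|\psi|+L).\tag{4.6}$$

*In (4.6), $A^2=|\psi|R_cG/(\kappa D)$ and $v=A/\chi$. At the two end points the formulas are read as limits.*

*Proof.* Take the connected set of fixed points from Sec. III C. At $\alpha=\pi/2$ a fixed point is a nonzero solution of the linearized equations with $v\ne0$. At $\alpha=0$ it is a convective solution with $v=0$.

Equation (3.16) gives (4.3) and (4.4), and item 1 of the Proposition gives (4.5). At a fixed point $\hat Y-Y_c=\epsilon\mathcal L^{-1}\Pi\mathcal F$, and $\mathcal F$ converges by item 1. Inserting this and (3.17) into (3.5) gives (4.6). ∎

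Thus $\omega/\omega_H$, $M$ and $\kappa(N-1)/|\psi|$ become functions of $\chi$ alone, independent of $\psi$, $L$ and $\sigma$. They are given by the streamline integrals (3.6) and (3.7).

Equation (4.6) replaces the HLM relation $r-1=X^2+\Omega^2$. The form $\mathcal Q$ splits into an even and an odd part, which correspond to $X^2$ and $\Omega^2$. Each part also contains the flow driven by the concentration field outside the critical mode, which a single velocity mode cannot represent. The term proportional to $L$ is the work done against solutal buoyancy. It matters as soon as $|\psi|\lesssim L$.

#### 2. The slow end of the branch

We evaluate the limiting formulas for $\mu=1/\chi\to0$, using $\Phi=\varphi_c+\mu z$.

First consider an open streamline whose level differs from both plate levels by more than a large multiple of $\mu^2$. It runs beneath one roll and above the next, so $\Gamma\to2\langle F\rangle$.

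The remaining levels have total width $O(\mu^2)$. On them $|\Phi_z|\ge\mu$ over half a period, so $\Gamma\gtrsim\mu$. It follows that $\Delta S_\chi=O(\mu)$ and $|S_\chi|\lesssim\mu$.

Next, $1-G$ is the mean over all levels of $\Gamma^{-1}\oint|\Phi_z||dx|$. On a level at distance $e$ from the plate level, the stretch along that plate has $|\Phi_z|\simeq2\sqrt{F_2|s|e/k}$. The corners and plumes are negligible, because $|\Phi_z|\lesssim\sqrt{\mu|s|}+\mu$. Averaging $\sqrt e+\sqrt{\mu-e}$ over $0<e<\mu$ gives

$$1-G\simeq\frac{c_w}{\sqrt\chi},\qquad c_w=\frac{4}{3\langle F\rangle}\sqrt{\frac{F_2}{k}}\int_0^{\lambda/2}\sqrt{\sin kx}\,dx.\tag{4.7}$$

Inserting these estimates into (4.6), the limiting curve ends at

$$N^*-1=\frac{|\psi|}{\kappa},\qquad r^*-1=\frac{\gamma|\psi|}{\kappa}+\kappa L,\tag{4.8}$$

and approaches this point according to

$$r^*-r=\Big(\frac{\gamma|\psi|}{\kappa}-\kappa L\Big)(1-G)+O\Big(\frac{|\psi|+L}{\chi}\Big).\tag{4.9}$$

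Since $\omega\propto1/\chi$, the limiting frequency vanishes as $(r^*-r)^2$ whenever the bracket is nonzero. A model with a rational function $r(\chi^2)$ cannot produce this law. There is no conflict with a square root law [2] very close to the transition at fixed $L$, because that range is absorbed in the error term of (4.6).

Finally, (3.9), (3.11) and the bound $|S_\chi|\lesssim\mu$ give

$$M\simeq\sqrt{\frac38}\;\lambda\,\frac{\sqrt{\langle F^2\rangle}}{\langle F\rangle}\;\frac{\omega}{\omega_H}\qquad(\omega\to0).\tag{4.10}$$

The prefactor exceeds one, whereas $M=1$ at $\omega=\omega_H$. The nearly linear relation between mixing and frequency seen in [4,8] is therefore not exact in this limit.

#### 3. Comparison with numerical results

For $k=3.117$ and $\sigma=10$, the published pure fluid constants [19] are $\gamma\simeq0.699$ and $\tau_0\simeq0.0535$. Hence $\kappa\simeq0.520$.

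The coefficient of $\sqrt{L|\psi|}$ in (4.2) is then $1.67$. The fit to many-mode numerical data gives $1.636$ [5], and the HLM model gives $1.518$, both for $k=\pi$.

Equation (4.8) gives $r^*-1=1.35|\psi|+0.52L$, against $1.53|\psi|$ from the HLM formula at small $|\psi|$. With the HLM profile $F=\cos^2\pi z$ and $k=\pi$, one finds $c_w\simeq3.6$ and a prefactor $3/2$ in (4.10).

### C. Phase diagram

Let $\Psi=|\psi|/L$ and $\Psi_0=\kappa^2/\gamma$. Comparing (4.8) with (4.2) shows that the TWs end on the upper SOC branch for $\Psi>\Psi_0$ and on the lower one for $\Psi<\Psi_0$.

For $\sigma=10$ one has $\Psi_0\simeq0.39$. The same change of topology is found numerically near $\Psi=1$ for $L=0.01$ [5]. Slow convergence is to be expected here, since $\mathcal D$ has a thickness of about $\nu^{1/4}$ along the plates.

Now let $\Psi$ stay above $\Psi_0$ by a fixed margin. By (4.7) and (4.9), the branch contains TWs with $r<r^*$. If it also contains states with $r<r_{\rm osc}$, then $r$ attains its minimum on the branch at a TW, which is the turning point.

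This second condition can be proved in an explicit range. At $\chi=0$, (3.17) and $\mathcal Q\ge0$ give, to leading order,

$$r_{\rm osc}-1\ge\kappa L\Big(1+\frac{\langle F'^2\rangle}{k^2\langle F^2\rangle}\Big).$$

Hence $r_{\rm osc}\ge r^*$ to leading order, and the turning point exists, for

$$\Psi_0<\Psi\le\Psi_0\,\frac{\langle F'^2\rangle}{k^2\langle F^2\rangle}.\tag{4.11}$$

This interval is nonempty by Poincaré's inequality, since $k\le\pi$.

For all larger $\Psi$ covered by the Theorem, the turning point exists provided that the Hopf bifurcation is backwards. That local property was obtained numerically in [6] for $|\psi|$ above a value of order $L^2$. We have not proved it.

## V. CONCLUSION

*Existence.* For $L^2\ll|\psi|\le L^{6/7}$, the oscillatory onset and stationary convection are joined by a connected set of TWs of the untruncated equations. This connection, which HLM found in their Galerkin model, is therefore a property of the field equations.

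*Concentration field.* The solutal force that drives the wave has a single limit, whatever the ratio of phase velocity to diffusivity. This gives uniform control of the branch through the range in which open streamlines and boundary layers have comparable widths.

*Traveling waves.* Equations (4.3)–(4.6) describe the whole branch with errors that vanish in the limit. They include all lateral harmonics of the concentration, its plateaus, and the leading dependence on the Lewis number.

*Limitations.* The Theorem does not reach couplings such as $\psi=-0.25$, where the HLM model remains useful as an approximation. We have not proved stability, uniqueness, or monotonicity of $\omega$ and $M$ along the branch. Outside (4.11), the turning point relies on the numerically known direction of the Hopf bifurcation.
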